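\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ut}{\operatorname{U}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\title[The spectrum and the Euler characteristic]{Isospectral closed manifolds with different Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
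We show that the Laplace spectrum on functions does not determine the Euler characteristic of a closed Riemannian manifold in any even dimension $n\geq24$. Each of our examples has five connected components, all of them simply connected symmetric spaces. Frobenius reciprocity turns their multiplicities into weighted counts of points of an affine lattice, and a symmetry of the lattice gives the isospectrality. In even dimensions $n\geq 24(k+1)$, the spectra on $p$-forms for all $p\leq k$ do not determine the Euler characteristic either. We do not obtain connected isospectral examples. We do obtain connected pairs of uniformly bounded geometry, with different Euler characteristics, whose wave traces agree on arbitrarily long intervals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed Riemannian manifold, that is, a compact one without boundary. We do not assume connectedness unless we say so. The Laplace operator on functions on $M$ has discrete spectrum, and two manifolds are \emph{isospectral} if their eigenvalues coincide with multiplicities. Isospectral manifolds have the same dimension, volume, total scalar curvature and number of components.

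Whether they have the same Euler characteristic $\chi$ is a question that goes back to the origins of the subject. Kac~\cite{Kac} suggested that one can hear the number of holes of a drum. McKean and Singer~\cite{MS} confirmed this, and showed that the constant term in the heat trace expansion of a closed surface is $\chi/6$. In higher even dimensions, $\chi$ is still a curvature integral by the Chern--Gauss--Bonnet theorem, but it is no longer a multiple of a heat coefficient (see \cite{BGM} for dimension four). This does not prevent the full spectrum from determining it. Indeed, Gordon and Rossetti~\cite{GR} single out as a very difficult open question whether the heat coefficients are the only audible curvature integrals.

Many topological invariants are known to be inaudible. Vign\'eras~\cite{Vi} showed this for the fundamental group, and Colantonio and Lauret~\cite{CL} recently did so among spherical space forms. Ikeda~\cite{Ik80} treated the homotopy type of lens spaces, Miatello and Rossetti~\cite{MR} the Betti numbers, and An, Yu and Yu~\cite{AYY} the topology of simply connected manifolds. None of these examples changes $\chi$. Two manifolds obtained by Sunada's method~\cite{Su} cover a common orbifold with the same degree, so their Gauss--Bonnet integrals agree. Lens spaces, flat manifolds, nilmanifolds, principal torus bundles and the spaces of \cite{AYY} all have $\chi=0$. We refer to \cite{Go} for a survey of these constructions. We know of no earlier pair of isospectral closed manifolds, connected or not, with different Euler characteristics.

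Our method has a parallel in the work of Boldt and Lauret~\cite{BL} on the Dirac spectrum of lens spaces, which builds on that of Lauret, Miatello and Rossetti~\cite{LMR}. They use Frobenius reciprocity to write each multiplicity as a weighted count of points of the affine lattice $\E^m=(\tfrac12+\Z)^m$. They then prove isospectrality by rearranging lattice points, for instance by exchanging coordinates. Such a rearrangement need not come from an isometry. We use a similar rearrangement for spaces which are not even locally isometric, namely
\begin{equation}\label{eq1:ABC}
A=S^2\times\C P^3,\qquad B=\Gr_2(\C^4),\qquad C=S^4\times S^4 .
\end{equation}
All three have dimension $8$ and, for suitable symmetric metrics, their spectra are indexed by the same lattice $\E^2$. Write $Z_M(z)=\sum_\lambda z^\lambda$, the sum being over the eigenvalues of $M$ with multiplicities. Exchanging the two coordinates of $\E^2$ gives (Theorem~\ref{thm4:relation})
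\begin{equation}\label{eq1:relation}
Z_A(z)-Z_B(z)=3z^2\,Z_C(z).
\end{equation}
The Euler characteristics violate the corresponding relation, since $\chi(A)-\chi(B)=2$ and $3\chi(C)=12$. The factor $z^2$ is not the spectrum of a manifold, but it can be eliminated by using \eqref{eq1:relation} at scales $a$, $b$ and $a+b$.

This leads to the main result, Theorem~\ref{thm5:main}: \emph{in every even dimension $n\geq24$ there are isospectral closed orientable Riemannian manifolds with different Euler characteristics.} In dimension $24$ the two values are $688$ and $768$. The formula of McKean and Singer holds for all closed surfaces, connected or not. Our result shows that it has no analogue in these dimensions, even if the whole spectrum is allowed to enter in an arbitrary way.

The Hodge spectra in all degrees determine $\chi$. Theorem~\ref{thm5:forms} shows that the degrees $p\leq k$ do not suffice in even dimensions $n\geq 24(k+1)$. This may be compared with Patodi's theorem~\cite{Pa} that the degrees $0,1,2$ detect constant curvature and the Einstein condition in every dimension.

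The limits of these results should be stated plainly. The isospectral examples are disconnected, as are those of Chapman~\cite{Ch} for planar domains, and we do not decide whether connected ones exist. Neither do we decide the even dimensions from $4$ to $22$. For connected manifolds we prove a weaker statement (Theorem~\ref{thm5:connected}): under fixed bounds on curvature and injectivity radius, no bounded time interval of the wave trace determines $\chi$.

Section~\ref{sec:prelim} recalls the spectra of the symmetric spaces we need. In Section~\ref{sec:lattices} we express them by weight functions on $\E^2$, and in Section~\ref{sec:relation} we prove \eqref{eq1:relation}. The examples are constructed in Section~\ref{sec:families}. Section~\ref{sec:comp} lists the first multiplicities of one pair and contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects standard facts.

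\subsection{Generating functions}
For a closed Riemannian manifold $M$ and $0<z<1$, the series $Z_M(z)$ converges, and $Z_M(e^{-t})$ is the heat trace. Two manifolds are isospectral if and only if their functions $Z$ coincide. We have
\begin{equation}\label{eq2:ring}
Z_{M\sqcup N}=Z_M+Z_N,\qquad Z_{M\times N}=Z_M\,Z_N,
\end{equation}
and $\chi$ obeys the same two rules. We write $rM$ for the disjoint union of $r$ copies of $M$. For $a>0$, we let $M_a$ be $M$ with its metric divided by $a$. Then
\begin{equation}\label{eq2:scale}
Z_{M_a}(z)=Z_M(z^a),\qquad \chi(M_a)=\chi(M).
\end{equation}

\subsection{Spectra of four symmetric spaces}
Let $G$ be a compact connected Lie group with an invariant inner product on its Lie algebra, and let $K$ be a closed subgroup. Give $G/K$ the induced metric. Frobenius reciprocity gives
\begin{equation}\label{eq2:Frobenius}
L^2(G/K)=\bigoplus_{\Lambda} V_\Lambda\otimes (V_\Lambda^*)^K,
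\end{equation}
where $V_\Lambda$ is the irreducible representation of $G$ with highest weight $\Lambda$. The Laplace operator acts on the summand of $\Lambda$ by the scalar $|\Lambda+\rho|^2-|\rho|^2$, where $\rho$ is half the sum of the positive roots. Weyl's formula reads
\begin{equation}\label{eq2:Weyl}
\dim V_\Lambda=\prod_{\alpha>0}\frac{\langle\Lambda+\rho,\alpha\rangle}{\langle\rho,\alpha\rangle}.
\end{equation}

We use the symmetric spaces
\begin{align*}
S^2&=\SO(3)/\SO(2),& \C P^3&=\SU(4)/\operatorname{S}(\Ut(1)\times\Ut(3)),\\
S^4&=\SO(5)/\SO(4),& \Gr_2(\C^4)&=\SU(4)/\operatorname{S}(\Ut(2)\times\Ut(2)).
\end{align*}
Weights are written in the usual coordinates, with sum zero in the case of $\SU(4)$. We normalize the metrics by taking $|\Lambda|^2=\sum_j\Lambda_j^2$ for $\SO(3)$ and $\SO(5)$, and $|\Lambda|^2=\frac12\sum_j\Lambda_j^2$ for $\SU(4)$. The two spheres then have radius one.

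For these spaces $\dim (V_\Lambda^*)^K\leq1$. By the Cartan--Helgason theorem \cite[Ch.~V, Thm.~4.1]{He}, equality holds exactly for the following highest weights, where $j,l$ are integers.
\begin{equation}\label{eq2:spherical}
\begin{array}{c|l|l}
G/K&\Lambda&\rho\\ \hline
S^2\rule{0pt}{13pt}&(l),\quad l\geq0&(\frac12)\\[1mm]
S^4&(l,0),\quad l\geq0&(\frac32,\frac12)\\[1mm]
\C P^3&(l,0,0,-l),\quad l\geq0&(\frac32,\frac12,-\frac12,-\frac32)\\[1mm]
\Gr_2(\C^4)&(l,j,-j,-l),\quad l\geq j\geq0&(\frac32,\frac12,-\frac12,-\frac32)
\end{array}
\end{equation}

From now on, $A$, $B$ and $C$ are the spaces in \eqref{eq1:ABC} with these metrics. They are simply connected and have dimension $8$. The spaces $\C P^3$ and $\Gr_2(\C^4)$ have $4$ and $6$ Schubert cells respectively, all of even dimension. Therefore
\begin{equation}\label{eq2:chi}
\chi(A)=8,\qquad\chi(B)=6,\qquad\chi(C)=4.
\end{equation}

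\section{Weighted affine lattices}\label{sec:lattices}

In \eqref{eq2:spherical}, every coordinate of $\Lambda+\rho$ lies in $\frac12+\Z$. We use this to place the spectra of $A$, $B$ and $C$ on one lattice. Let $\E^m_+$ be the set of points of $\E^m$ with positive coordinates.

\begin{definition}
A \emph{weight function} is a polynomial $w(x,y)$, regarded as a function on $\E^2_+$. Its \emph{counting series} is
$$
\vartheta_w(z)=\sum_{(x,y)\in\E^2_+}w(x,y)\,z^{x^2+y^2},\qquad 0<z<1.
$$
\end{definition}

This series converges absolutely and depends linearly on $w$.

\begin{lemma}\label{lem3:swap}
If $w(y,x)=-w(x,y)$, then $\vartheta_w=0$.
\end{lemma}

\begin{proof}
The bijection $(x,y)\mapsto(y,x)$ of $\E^2_+$ preserves $x^2+y^2$. Hence $\vartheta_w=-\vartheta_w$.
\end{proof}

Put $h(x)=x^2-\frac14$ and define
\begin{align}
w_A(x,y)&=\tfrac13\,xy\,h(y)^2,\notag\\
w_B(x,y)&=\tfrac16\,xy\,\big(h(x)-h(y)\big)^2,\label{eq3:weights}\\
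w_C(x,y)&=\tfrac19\,xy\,h(x)h(y).\notag
\end{align}

\begin{proposition}\label{prop3:spectra}
We have
$$
Z_A=z^{-5/2}\,\vartheta_{w_A},\qquad Z_B=z^{-5/2}\,\vartheta_{w_B},\qquad Z_C=z^{-9/2}\,\vartheta_{w_C}.
$$
\end{proposition}

\begin{proof}
We apply \eqref{eq2:Frobenius} and \eqref{eq2:Weyl} to each row of \eqref{eq2:spherical}.

For $S^2$ we have $\Lambda+\rho=(x)$ with $x\in\E^1_+$. The eigenvalue is $x^2-\frac14$ and $\dim V_\Lambda=2x$. Thus
\begin{equation}\label{eq3:S2}
Z_{S^2}(z)=\sum_{x\in\E^1_+}2x\,z^{x^2-1/4}.
\end{equation}

For $S^4$ we have $\Lambda+\rho=(x,\frac12)$ with $x\geq\frac32$, and the eigenvalue is $x^2-\frac94$. The positive roots are $\varepsilon_1,\varepsilon_2,\varepsilon_1\pm\varepsilon_2$. The numerator in \eqref{eq2:Weyl} is $\frac12xh(x)$ and the denominator is $\frac32$. Since $h(\frac12)=0$, we may add the term $x=\frac12$, and we obtain
\begin{equation}\label{eq3:S4}
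Z_{S^4}(z)=\sum_{x\in\E^1_+}\tfrac13\,x\,h(x)\,z^{x^2-9/4}.
\end{equation}

For $\Gr_2(\C^4)$ we have $\Lambda+\rho=(x,y,-y,-x)$ with $(x,y)\in\E^2_+$ and $x>y$. The eigenvalue is $x^2+y^2-\frac52$. The six differences of the coordinates are $2x$, $2y$, and $x-y$ and $x+y$ twice each. For $\Lambda=0$ their product is $12$. Hence
\begin{equation}\label{eq3:dimSU4}
\dim V_\Lambda=\tfrac13\,xy\,(x^2-y^2)^2=2\,w_B(x,y).
\end{equation}
The function $w_B$ is symmetric and vanishes for $x=y$. Summing $2w_B$ over the points with $x>y$ is therefore the same as summing $w_B$ over all of $\E^2_+$. This proves the formula for $Z_B$.

The representations for $\C P^3$ are those of the previous case with $y=\frac12$. By \eqref{eq3:dimSU4}, and using $h(\frac12)=0$ again,
\begin{equation}\label{eq3:CP3}
Z_{\C P^3}(z)=\sum_{x\in\E^1_+}\tfrac16\,x\,h(x)^2\,z^{x^2-9/4}.
\end{equation}
Multiplying \eqref{eq3:S2} by \eqref{eq3:CP3} gives the formula for $Z_A$. Squaring \eqref{eq3:S4} gives the one for $Z_C$.
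\end{proof}

\section{A relation among three spectra}\label{sec:relation}

We can now prove the identity on which all the examples rest.

\begin{theorem}\label{thm4:relation}
We have $Z_A(z)-Z_B(z)=3z^2Z_C(z)$. That is, the spectrum of $S^2\times\C P^3$ consists of the spectrum of $\Gr_2(\C^4)$ together with three copies of the spectrum of $S^4\times S^4$ translated by $2$.
\end{theorem}

\begin{proof}
By \eqref{eq3:weights},
\begin{align*}
w_A-w_B-3w_C
&=\tfrac16\,xy\,\Big(2h(y)^2-\big(h(x)-h(y)\big)^2-2h(x)h(y)\Big)\\
&=\tfrac16\,xy\,\big(h(y)^2-h(x)^2\big).
\end{align*}
This changes sign when $x$ and $y$ are exchanged, so Lemma~\ref{lem3:swap} gives $\vartheta_{w_A}-\vartheta_{w_B}=3\vartheta_{w_C}$. By Proposition~\ref{prop3:spectra}, this says that $z^{5/2}(Z_A-Z_B)=3z^{9/2}Z_C$.
\end{proof}

The next step removes the translation.

\begin{corollary}\label{cor4:cubic}
Let $a,b>0$ and $c=a+b$. Then
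\begin{equation}\label{eq4:cubic}
(Z_{A_a}-Z_{B_a})(Z_{A_b}-Z_{B_b})\,Z_{C_c}=3\,Z_{C_a}Z_{C_b}\,(Z_{A_c}-Z_{B_c}).
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm4:relation} and \eqref{eq2:scale}, we have $Z_{A_s}-Z_{B_s}=3z^{2s}Z_{C_s}$ for every $s>0$. Hence both sides of \eqref{eq4:cubic} equal $9z^{2c}Z_{C_a}Z_{C_b}Z_{C_c}$.
\end{proof}

\section{Infinite families with different Euler characteristics}\label{sec:families}

We give three families of examples. The first is isospectral on functions, the second also on forms and tensors of low degree, and the third consists of connected manifolds.

\begin{theorem}\label{thm5:main}
Let $a,b>0$ and $c=a+b$. The closed $24$-dimensional manifolds
\begin{align*}
M&=(A_a\times A_b\times C_c)\;\sqcup\;(B_a\times B_b\times C_c)\;\sqcup\;3\,(C_a\times C_b\times B_c),\\
M'&=(A_a\times B_b\times C_c)\;\sqcup\;(B_a\times A_b\times C_c)\;\sqcup\;3\,(C_a\times C_b\times A_c)
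\end{align*}
are isospectral, and $\chi(M)=688$, $\chi(M')=768$.

In every even dimension $n\geq24$ there are two isospectral closed manifolds with different Euler characteristics, each a disjoint union of five simply connected symmetric spaces.
\end{theorem}

\begin{proof}
By \eqref{eq2:ring}, $Z_M-Z_{M'}$ is the left side of \eqref{eq4:cubic} minus the right side. Thus $M$ and $M'$ are isospectral. From \eqref{eq2:scale} and \eqref{eq2:chi} we get
\begin{align*}
\chi(M)&=8\cdot8\cdot4+6\cdot6\cdot4+3\cdot(4\cdot4\cdot6)=688,\\
\chi(M')&=8\cdot6\cdot4+6\cdot8\cdot4+3\cdot(4\cdot4\cdot8)=768.
\end{align*}
For even $n>24$, take $M\times S^{n-24}$ and $M'\times S^{n-24}$. They are isospectral by \eqref{eq2:ring}, and their Euler characteristics are $1376$ and $1536$.
\end{proof}

For the rest of this section we fix one such pair $M$, $M'$ of dimension $24$.

\begin{corollary}
In even dimensions $n\geq24$, the spectrum of a closed orientable manifold determines neither the vanishing nor the sign of its Euler characteristic.
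\end{corollary}

\begin{proof}
Let $W$ be the connected sum of $g$ copies of $S^1\times S^{23}$, with any metric. Then $\chi(W)=2-2g$, and $M\sqcup W$ is isospectral to $M'\sqcup W$. The Euler characteristics are $0$ and $80$ for $g=345$, and $-40$ and $40$ for $g=365$. For $n>24$, multiply by $S^{n-24}$.
\end{proof}

We turn to differential forms. Manifolds that are isospectral on $p$-forms exactly up to a given degree were first found by Ikeda~\cite{Ik88}, among lens spaces.

\begin{theorem}\label{thm5:forms}
Let $k\geq0$ and let $n\geq24(k+1)$ be even. There are closed orientable $n$-dimensional Riemannian manifolds $N$ and $N'$ with $\chi(N)\neq\chi(N')$ such that, for every $p\leq k$, their Hodge Laplacians on $p$-forms are isospectral, and so are their operators $\nabla^*\nabla$ on covariant $p$-tensors.
\end{theorem}

\begin{proof}
First let $n=24(k+1)$. Write $M^{(0)}=M'$ and $M^{(1)}=M$. Let $N$ be the disjoint union of the products
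$$
M^{(\epsilon_0)}\times\dots\times M^{(\epsilon_k)},\qquad(\epsilon_0,\dots,\epsilon_k)\in\{0,1\}^{k+1},
$$
with $\sum_i\epsilon_i$ even, and let $N'$ be the union of those with $\sum_i\epsilon_i$ odd. Then
$$
\chi(N)-\chi(N')=\big(\chi(M')-\chi(M)\big)^{k+1}=80^{k+1}.
$$

Let $Z^p_X$ be the generating function of the spectrum on $p$-forms of $X$. On a Riemannian product, the bundle of $p$-forms is a sum of external tensor products of the bundles of forms of the factors. On each summand, the Hodge Laplacian is the sum of those of the factors. Hence $Z^p_{X\times Y}=\sum_{i+j=p}Z^i_XZ^j_Y$, and so
\begin{equation}\label{eq5:Kunneth}
Z^p_N-Z^p_{N'}=\sum_{p_0+\dots+p_k=p}\;\prod_{i=0}^k\big(Z^{p_i}_{M'}-Z^{p_i}_{M}\big).
\end{equation}
If $p\leq k$, then in each term some $p_i$ is zero. The corresponding factor vanishes by Theorem~\ref{thm5:main}, so $Z^p_N=Z^p_{N'}$.

The bundle of covariant $p$-tensors on a product splits in the same way into parallel subbundles, the type $(p_0,\dots,p_k)$ occurring $p!/(p_0!\cdots p_k!)$ times. Thus \eqref{eq5:Kunneth} holds for $\nabla^*\nabla$ with these coefficients inserted, and the same argument applies.

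For larger even $n$, multiply $N$ and $N'$ by $S^{n-24(k+1)}$. This doubles the Euler characteristics. The spectrum of the product in degree $p$ involves only the spectra of $N$ or $N'$ in degrees at most $p$, so the isospectralities persist.
\end{proof}

The last family is connected. We say that the wave traces of $X$ and $X'$ \emph{agree on $(-T,T)$} if
$$
\Tr f\big(\sqrt{\Delta_X}\big)=\Tr f\big(\sqrt{\Delta_{X'}}\big)
$$
for every even Schwartz function $f$ whose Fourier transform is supported in $(-T,T)$. Isospectrality is equivalent to agreement for all $T$. Since $T$ changes under scaling, a statement about large $T$ needs a normalization. Below it is provided by the bounds on the geometry together with the last inequality.

\begin{theorem}\label{thm5:connected}
There is $\delta>0$ with the following property. For every $T>0$ there are connected closed $26$-dimensional Riemannian manifolds $X$ and $X'$, with $|\mathrm{sec}|\leq1/\delta$ and injectivity radius at least $\delta$, such that their wave traces agree on $(-T,T)$, all their heat coefficients coincide, and
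$$
\chi(X)-\chi(X')\geq\delta\,\vol(X).
$$
\end{theorem}

\begin{proof}
Let $F_1,\dots,F_5$ be the components of $M$ and $F_6,\dots,F_{10}$ those of $M'$, and choose points $x_i\in F_i$. Fix a closed orientable hyperbolic surface $\Sigma_0$. Choose $\varepsilon>0$ such that every $F_i\times\Sigma_0$ has injectivity radius greater than $10\varepsilon$. The product of $F_i$ with the hyperbolic plane is homogeneous. Hence, for all covers $\Sigma$ of $\Sigma_0$, the closed $\varepsilon$-balls in $F_i\times\Sigma$ are isometric to one ball $D_i$.

Let $P$ be $S^{26}$ with twenty disjoint open balls removed. Label its boundary spheres by the pairs $(i,j)$ with $1\leq i\leq10$ and $j=1,2$. Using a partition of unity, fix a metric on $P$ for which a collar of the sphere $(i,j)$ is isometric to a collar of $\partial D_i$ in $D_i$. None of these choices depends on $T$.

Given $T$, take a connected finite cover $\Sigma$ of $\Sigma_0$ containing two points $p_1,p_2$ at distance greater than $4T+20\varepsilon$. Any cover of sufficiently large degree will do. The manifolds
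$$
Y=(2M\sqcup M')\times\Sigma,\qquad Y'=(M\sqcup 2M')\times\Sigma
$$
are isospectral by Theorem~\ref{thm5:main}. Each contains one or two copies of every $F_i\times\Sigma$. In each of them we mark twenty $\varepsilon$-balls, with centers $(x_i,p_j)$. If $F_i\times\Sigma$ occurs once, both of its balls lie in that copy. If it occurs twice, we put the ball $(i,1)$ in the first copy and the ball $(i,2)$ in the second.

Remove the interiors of the marked balls and glue in $P$, using the same identifications of collars for $Y$ and for $Y'$. This produces smooth closed Riemannian manifolds $X$ and $X'$. They are connected, because $P$ is connected and every component of $Y$ and $Y'$ contains a marked ball. Their balls of radius $\varepsilon$ lie either in some $F_i\times\Sigma$ or in the $3\varepsilon$-neighborhood of $P$, which does not depend on $T$. This gives bounds on curvature and injectivity radius that are independent of $T$.

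The gluing changes $\chi(Y)$ and $\chi(Y')$ by the same amount. Hence
$$
\chi(X)-\chi(X')=\big(\chi(M)-\chi(M')\big)\chi(\Sigma)=80\,|\chi(\Sigma)|.
$$
Moreover $\vol(X)\leq 6\pi\vol(M)\,|\chi(\Sigma)|+\vol(P)$. The stated inequality follows for a small $\delta$ independent of $T$.

Now let $f$ be as in the definition above. By finite propagation speed (see \cite{CGT}), the value $\kappa_X(x)$ at $(x,x)$ of the kernel of $f(\sqrt{\Delta_X})$ depends only on the metric on the open ball of radius $T$ about $x$. Thus $\kappa_X=\kappa_Y$ at all points whose distance from $P$ is at least $T$. It follows that
\begin{equation}\label{eq5:difference}
\Tr f\big(\sqrt{\Delta_X}\big)-\Tr f\big(\sqrt{\Delta_Y}\big)=\int_U\kappa_X-\int_{U_0}\kappa_Y,
\end{equation}
where $U$ is the $T$-neighborhood of $P$ in $X$ and $U_0$ is the $T$-neighborhood of the marked balls in $Y$.

The right side of \eqref{eq5:difference} depends only on the corresponding $2T$-neighborhoods. By the choice of $p_1$ and $p_2$, the one in $Y$ is the disjoint union, over all $(i,j)$, of the balls of radius $2T+\varepsilon$ about $(x_i,p_j)$ in $F_i\times\Sigma$. The one in $X$ is obtained from it by gluing in $P$. The same descriptions hold in $Y'$ and $X'$, so \eqref{eq5:difference} has the same value for the primed manifolds. Since $Y$ and $Y'$ are isospectral, the wave traces of $X$ and $X'$ agree on $(-T,T)$.

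Finally, each heat coefficient is the integral of a local expression in the metric. The gluing therefore changes it by the same amount for $Y$ and for $Y'$, and the heat coefficients of $X$ and $X'$ coincide.
\end{proof}

\section{Computational examples}\label{sec:comp}

The proofs above do not depend on numerical computation, but their conclusions are easy to test. Proposition~\ref{prop3:spectra} gives
\begin{align*}
Z_A&=1+3z^2+15z^4+50z^6+159z^{10}+259z^{12}+525z^{16}+\cdots,\\
Z_B&=1+15z^4+20z^6+84z^{10}+175z^{12}+105z^{16}+\cdots,\\
Z_C&=1+10z^4+25z^8+28z^{10}+140z^{14}+\cdots,
\end{align*}
in agreement with Theorem~\ref{thm4:relation}. Table~\ref{table:mult} lists the first multiplicities of the components in Theorem~\ref{thm5:main} for $a=b=1$. In this case the first two components of $M'$ are isometric.

\begin{table}[ht]
\caption{Multiplicities of the eigenvalues $\lambda\leq12$, for $a=b=1$.}\label{table:mult}
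$
\begin{array}{l|c|rrrrrrr|r}
&\text{copies}&0&2&4&6&8&10&12&\chi\\ \hline
A_1\times A_1\times C_2&1&1&6&39&190&535&1878&4362&256\\
B_1\times B_1\times C_2&1&1&0&30&40&235&768&1050&144\\
C_1\times C_1\times B_2&3&1&0&20&0&165&56&820&96\\ \hline
M&&5&6&129&230&1265&2814&7872&688\\ \hline\hline
A_1\times B_1\times C_2&2&1&3&30&115&295&1323&1986&192\\
C_1\times C_1\times A_2&3&1&0&23&0&225&56&1300&128\\ \hline
M'&&5&6&129&230&1265&2814&7872&768\\ \hline
\end{array}
$
\end{table}

\begin{remark}
Put $m_j=\sum_{x\in\E^1_+}x\,h(x)^jz^{x^2}$. Then $3\vartheta_{w_B}=m_0m_2-m_1^2$ is a Hankel determinant. Determinantal formulas on complex Grassmannians are classical and go back to Berezin and Karpelevich~\cite{BK}. What we use is that, up to constants and powers of $z$, the two terms of this determinant are themselves the generating functions of closed manifolds of the same dimension as $B$.
\end{remark}

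\begin{remark}
Reading a linear relation among spectra as a disconnected isospectral pair is a known device; see Doyle and Rossetti~\cite{DR} for flat orbifolds. Linear relations among dimension data of subgroups, as in \cite{AYY}, also give relations among spectra of homogeneous spaces, but these may involve spaces of different dimensions. In \eqref{eq4:cubic} all terms have the same dimension and non-zero Euler characteristic.
\end{remark}

\begin{remark}
The pair in Theorem~\ref{thm5:connected} depends on $T$, and we do not claim that it is isospectral. For large times, waves travel between two marked balls lying in the same component, and the components that carry two marked balls are different in $Y$ and $Y'$. Whether two connected isospectral closed manifolds can have different Euler characteristics remains open.
\end{remark}

\end{document}
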